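\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\B}{\mathbb{B}}
\newcommand{\front}{\mathcal{F}}
\newcommand{\hn}{\mathcal{H}^n}
\newcommand{\dhn}{\,d\mathcal{H}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hm}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Optimal estimates for the boundary of almost isoperimetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 52A40, 53A07}
\keywords{Isoperimetric inequality, Hausdorff distance, catenoid}

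\begin{abstract}
Aubry and Grosjean showed that the boundary of a subset of $\R^{n+1}$ with small isoperimetric deficit $\delta$ becomes Hausdorff close to a sphere once a part of small area is removed. We prove the optimal form of this result in every dimension. The area to be removed never exceeds the one needed for two disjoint balls with the same volume and deficit, and so is linear in $\delta$. At the same time the distance is at most of order $\sqrt\delta$, $\sqrt{\delta\ln(1/\delta)}$ or $\delta^{1/n}$ according as $n=1$, $n=2$ or $n\ge3$, and we obtain it with the best asymptotic constant. As an application, we find the sharp exponent of Hausdorff stability when the mean curvature is bounded in $L^p$ with $n-1<p\le n$.
\end{abstract}

\maketitle

\section{Introduction}

We write $B_x(r)$ for the open ball of $\R^{n+1}$ of centre $x$ and radius $r$, and $S_x(r)$ for its boundary. We put $\B=B_0(1)$, $\Sn=S_0(1)$ and $\sigma_n=\hn(\Sn)$, and $\omega_n$ is the volume of the unit ball of $\R^n$.

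Let $\Omega\subset\R^{n+1}$ be a set of finite perimeter $P(\Omega)$, always assumed to satisfy $0<|\Omega|<\infty$. Let $\front(\Omega)$ be its reduced boundary and $R_\Omega$ the radius of the balls of volume $|\Omega|$. The isoperimetric deficit
$$\delta(\Omega)=\frac{P(\Omega)}{\sigma_nR_\Omega^n}-1$$
is nonnegative and vanishes only for balls. We are interested in the following question:

\smallskip\centerline{\it How much of $\front(\Omega)$ is close to a sphere when $\delta(\Omega)$ is small, and how close is it?}
\smallskip

For the set $\Omega$ itself the sharp order is known. Fusco, Maggi and Pratelli (\cite{FMP}, see also \cite{FiMP}) proved that $|\Omega\Delta B_x(R_\Omega)|\le C(n)|\Omega|\sqrt{\delta(\Omega)}$ for some $x$, and Fusco and Julin (\cite{FJ}) added a sharp $L^2$ estimate for the unit normal. Hausdorff estimates for the whole boundary go back to Bonnesen (\cite{Bon}) for convex plane curves; see \cite{Fug2} for general closed curves and \cite{AFN} for the extremal convex ones. In higher dimension they were obtained by Fuglede (\cite{Fug1}) for convex or nearly spherical sets, with a logarithmic correction in $\R^3$, and by Fusco, Gelli and Pisante (\cite{FGP}) under a cone condition. Under a pointwise upper bound on the mean curvature, Krummel and Maggi (\cite{KM}) describe the boundary up to holes and tentacles.

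Without such assumptions a part of the boundary has to be discarded, because of thin tentacles and small remote components. The main theorem of Aubry and Grosjean (\cite[Theorem 1]{AG}) provides, when $\delta=\delta(\Omega)$ is small, a point $x_\Omega$ and a set $A(\Omega)\subset\front(\Omega)$ with
\begin{equation}\label{AG}
\frac{\hn(\front(\Omega)\setminus A(\Omega))}{P(\Omega)}\le C(n)\delta^{\frac14},\qquad
\frac{d_H(A(\Omega),S_{x_\Omega}(R_\Omega))}{R_\Omega}\le C(n)\delta^{\min(\frac1{4n},\frac18)},
\end{equation}
where $d_H$ is the Hausdorff distance. In this paper we replace both right-hand sides by the optimal ones, constants included.

\subsection{Arbitrary sets of finite perimeter}
For small $\delta\ge0$, let $m_n(\delta)$ be the least nonnegative solution of
$$m+\bigl(1-m^{\frac{n+1}n}\bigr)^{\frac n{n+1}}=1+\delta .$$
Then $\delta\le m_n(\delta)=\delta+O(\delta^{1+1/n})$. For $n\ge3$, let $\theta_n$ be the solution in $(0,\frac\pi2)$ of
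\begin{equation}\label{theta}
\int_0^{\theta}\Bigl(\frac{\sin\theta}{\sin\varphi}\Bigr)^{\frac1{n-1}}d\varphi=(n-1)\cot\theta .
\end{equation}
It exists and is unique, since the left side increases from $0$ and the right side decreases from $+\infty$ to $0$. We set
$$\rho_n(\delta)=\begin{cases}\sqrt{2\delta}&\text{if }n=1,\\ \sqrt{\delta\ln(1/\delta)}&\text{if }n=2,\\ (\delta/\kappa_n)^{1/n}&\text{if }n\ge3,\end{cases}
\qquad\text{where}\quad
\kappa_n=\frac{\int_0^{\theta_n}\sin^{n-1}\varphi\,d\varphi}{\int_0^{\pi/2}\sin^{n-1}\varphi\,d\varphi}.$$
For instance $\theta_3\approx0.88$ and $\rho_3(\delta)\approx1.6\,\delta^{1/3}$.

\begin{theorem}\label{main}
Let $n\ge1$ and $\eps>0$. There is $\delta_0(n,\eps)>0$ such that, for every set $\Omega\subset\R^{n+1}$ of finite perimeter with $\delta=\delta(\Omega)\le\delta_0(n,\eps)$, one can find $x_\Omega\in\R^{n+1}$ and $A(\Omega)\subset\front(\Omega)$ with
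\begin{enumerate}
\item $\hn\bigl(\front(\Omega)\setminus A(\Omega)\bigr)\le m_n(\delta)\,\sigma_nR_\Omega^n$,
\item $d_H\bigl(A(\Omega),S_{x_\Omega}(R_\Omega)\bigr)\le(1+\eps)\rho_n(\delta)R_\Omega$.
\end{enumerate}
\end{theorem}

One can always take $A(\Omega)=\front(\Omega)\cap W$, where $W$ is the closed $(1+\eps)\rho_n(\delta)R_\Omega$-neighbourhood of the sphere. Our proof does not give an explicit $\delta_0$. Neither estimate can be improved, even at the expense of the other.

\begin{theorem}\label{optimal}
Let $n\ge1$.
\begin{enumerate}
\item For every small $\delta>0$ there is a union $\Omega$ of two balls with $\delta(\Omega)=\delta$ such that $\hn(\partial\Omega\setminus A)\ge m_n(\delta)\sigma_nR_\Omega^n$ whenever $d_H(A,S_x(R_\Omega))\le R_\Omega$ for some $x$.
\item For every $\eps>0$ there are Lipschitz domains $\Omega$ with arbitrarily small positive deficit such that $d_H(A,S_x(R_\Omega))\ge(1-\eps)\rho_n(\delta(\Omega))R_\Omega$ for all $x\in\R^{n+1}$ and all $A\subset\partial\Omega$.
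\end{enumerate}
\end{theorem}

For $n\ge3$, the domains in (2) are balls with two antipodal bumps. Each bump is a spherical cap of angular radius $\theta_n$ continued by a catenoid.

\begin{remark}
If $\Omega$ is convex and every point of $\Sn$ lies within $r<\frac12$ of $\partial\Omega$, then $d_H(\Omega,\B)\le r/(1-2r)$. Indeed the support function is at least $1-r$. Moreover, if $(1+s)\xi\in\Omega$ with $\xi\in\Sn$ and $s>0$, then $\Omega$ contains $B_\xi\bigl(\frac{s(1-r)}{1+s}\bigr)$, whose radius is therefore at most $r$. So for convex bodies of $\R^3$ with $R_\Omega=1$, Theorem \ref{main} gives $\inf_xd_H(\Omega,B_x(1))^2\le(1+o(1))\delta\ln(1/\delta)$. Bove, Croce and Pisante (\cite[Theorem 1]{BCP}) recently proved this with $3+o(1)$ in place of $1+o(1)$. We do not claim that our constant is optimal among convex bodies.
\end{remark}

\subsection{Tubular neighbourhoods of any width}
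For $n\ge2$ we also determine how much area can lie outside a thinner shell. We set $\psi(s)=s^{\frac n{n-2}}$ if $n\ge3$ and $\psi(s)=e^{-1/s}$ if $n=2$.

\begin{theorem}\label{concentration}
Let $n\ge2$ and let $\Omega\subset\R^{n+1}$ have finite perimeter and deficit $\delta$. There is a point $z_\Omega$ such that, for every $\eta>0$,
$$\hn\bigl(\{x\in\front(\Omega):\ \dist(x,S_{z_\Omega}(R_\Omega))>\eta R_\Omega\}\bigr)\le C(n)P(\Omega)\Bigl[\delta+\psi\Bigl(\frac{C(n)\delta}{\eta^2}\Bigr)\Bigr].$$
\end{theorem}

Both terms are sharp up to the value of $C(n)$ (see Remark \ref{plateau}). The corresponding bound in \cite{AG} is $\sqrt\delta/\eta$. The best earlier one that we know is $\delta/\eta^2$ for $\eta\le1$, which follows at once from the calibration inequality of Hensel and Laux (\cite[Theorem 1]{HL}). At the width $\eta=\rho_n(\delta)$ it gives $\delta^{1-2/n}$ for $n\ge3$ and $1/\ln(1/\delta)$ for $n=2$, where Theorem \ref{main} gives $\delta$.

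\subsection{Integral bounds on the mean curvature}
When $\partial\Omega$ is smooth, with mean curvature $\Hm$, we put $\|\Hm\|_p^p=P(\Omega)^{-1}\int_{\partial\Omega}|\Hm|^p\dhn$.

\begin{theorem}\label{curvature}
Let $n\ge2$, $p\ge n-1$, and let $\Omega$ be a bounded smooth open set with $\delta=\delta(\Omega)\le1/C(n)$. Let $S=S_{x_\Omega}(R_\Omega)$ and $W$ be given by Theorem \ref{main} with $\eps=1$. Choose points $x_1,\dots,x_N$, one in each component of $\partial\Omega$ disjoint from $W$. Then
\begin{enumerate}
\item there is a set $\mathcal T$ such that $W\cup\mathcal T$ has at most $N+1$ components,
$$\mathcal H^1(\mathcal T)\le C(n)\int_{\partial\Omega\setminus W}|\Hm|^{n-1}\dhn\quad\text{and}\quad d_H(\partial\Omega,S\cup\mathcal T)\le C(n)R_\Omega\rho_n(\delta);$$
\item $d_H\bigl(\partial\Omega,S\cup\{x_1,\dots,x_N\}\bigr)\le C(n)R_\Omega\Bigl[\rho_n(\delta)+\delta^{\frac{p-n+1}p}\bigl(P(\Omega)^{\frac1n}\|\Hm\|_p\bigr)^{n-1}\Bigr]$;
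\item if $p\ge n$, then $N\le C(n)P(\Omega)\|\Hm\|_p^n\,\delta^{\frac{p-n}p}$.
\end{enumerate}
For $n-1<p\le n$, the exponent $\frac{p-n+1}p$ is the best possible under a bound on $P(\Omega)^{1/n}\|\Hm\|_p$.
\end{theorem}

All these exponents are four times those of \cite[Theorems 2 and 3]{AG}, up to the logarithm when $n=2$. The sharp exponents for $p>n$ are in \cite[Theorem 4]{AG}.

\subsection{Method}
We slice $\Omega$ by concentric spheres and use the isoperimetric inequality of $\Sn$ on each slice, as in spherical symmetrization. The resulting one-dimensional problem is handled by the classical calibration of the catenoid. This gives Theorem \ref{concentration}. For the constants we study, in the spirit of concentration-compactness, the points of $\Sn$ where the deficit concentrates. If one of them carries more than half of the deficit, we move the centre of the sphere to compensate. The exact bound on the area comes from a second application of the same analysis to a truncation of $\Omega$.

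\section{Preliminaries}

\subsection{Definitions}
The letter $C$ stands for positive constants depending only on $n$. We use freely the divergence theorem, the coarea and slicing formulae and the description of the reduced boundary of unions and intersections (see \cite{AFP,Mag}). Sets of finite perimeter are identified with their points of density one. For $x\ne0$ we put $\hat x=x/|x|$, and functions on $\Sn$ are extended as functions of $\hat x$. On a reduced boundary with outer normal $\nu$ we put $\nu_r=\langle\nu,\hat x\rangle$. Since $\operatorname{div}\hat x=n/|x|$, every set $E$ of finite perimeter and volume satisfies
\begin{equation}\label{div}
P(E)=\int_{\front(E)}(1-\nu_r)\dhn+n\int_E\frac{dx}{|x|}.
\end{equation}

\subsection{A result proved in \cite{FJ}}
\begin{theorem}[N. Fusco, V. Julin, {\cite[Theorem 1.1]{FJ}}]\label{thFJ}
If $R_\Omega=1$, there is $z_\Omega\in\R^{n+1}$ such that
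$$|\Omega\Delta B_{z_\Omega}(1)|^2+\int_{\front(\Omega)}\Bigl|\nu-\frac{x-z_\Omega}{|x-z_\Omega|}\Bigr|^2\dhn\le C\delta(\Omega).$$
\end{theorem}

We call $\Omega$ \emph{normalized} if $R_\Omega=1$ and $z_\Omega=0$. We then set $D=P(\Omega)-\sigma_n=\sigma_n\delta(\Omega)$ and denote by $\mu$ the measure $(1-\nu_r)\hn$ on $\front(\Omega)$. Thus
\begin{equation}\label{FJ}
|\Omega\Delta\B|^2+\mu(\R^{n+1})\le CD .
\end{equation}

\subsection{Truncation by concentric spheres}
Let $\Omega$ be normalized and $A_t=\{x:\ ||x|-1|\le t\}$. A number $t\in(0,\frac12)$ is \emph{regular} if $\hn(\front(\Omega)\cap\partial A_t)=0$, which excludes only countably many values. For regular $t$ we set
\begin{gather*}
E_t^+=\{\xi\in\Sn:(1+t)\xi\in\Omega\},\qquad E_t^-=\{\xi\in\Sn:(1-t)\xi\notin\Omega\},\\
V_\pm(t)=\hn(E_t^\pm),\qquad V=V_++V_-,\qquad\Pi(t)=\hn(\front(\Omega)\setminus A_t),\\
\Omega_t=\bigl(\Omega\cup B_0(1-t)\bigr)\cap B_0(1+t).
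\end{gather*}
Up to a null set, $\front(\Omega_t)$ consists of $\front(\Omega)\cap A_t$ and of the two \emph{lids} $(1\pm t)E_t^\pm$, on which $\nu_r=1$. The area of the lids is $\Sigma(t)=(1+t)^nV_+(t)+(1-t)^nV_-(t)$, and
\begin{equation}\label{cut}
P(\Omega_t)=P(\Omega)-\Pi(t)+\Sigma(t),\qquad P(\Omega\setminus\Omega_t)+P(\Omega_t\setminus\Omega)=\Pi(t)+\Sigma(t).
\end{equation}
Estimates similar to the next one are used by Figalli and Zhang in \cite[Section 2]{FZ}.

\begin{lemma}\label{outside}
If $D\le1/C$ and $t$ is regular, then $\Pi(t)+|\Omega\Delta\Omega_t|^{\frac n{n+1}}\le C(D+V(t))$.
\end{lemma}

\begin{proof}
For $E=\Omega\setminus\Omega_t$, \eqref{div} gives $P(E)\le\mu(\R^{n+1})+2\Sigma(t)+n|E|$. By the isoperimetric inequality and \eqref{FJ}, $n|E|\le C|E|^{\frac1{n+1}}P(E)\le\frac12P(E)$. For $E=\Omega_t\setminus\Omega$, the flux of $\hat x$ through $\front(E)$ is nonnegative, so
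$$P(E)\le\int_{\front(E)}(1+\langle\nu_E,\hat x\rangle)\dhn\le\mu(\R^{n+1})+2\Sigma(t).$$
We conclude by \eqref{FJ}, \eqref{cut} and the isoperimetric inequality.
\end{proof}

\section{Concentration in thin shells}

In this section $n\ge2$ and $\Omega$ is normalized.

\subsection{A one-dimensional inequality}
We fix a sign $\pm$ and a Lipschitz weight $\phi:\Sn\to(0,1]$ with $|\nabla\phi|\le L\phi$, and we put $w=\phi^{\frac n{n-1}}$. For regular $t$ and regular $a<b$, let
\begin{gather*}
v(t)=\int_{E_t^\pm}w\dhn,\qquad Z(a,b)=\{x\in\front(\Omega):\ a<\pm(|x|-1)<b\},\\
\E(a,b)=\int_{Z(a,b)}\min(1-\nu_r,3\phi)\,|x|^{-n}\dhn .
\end{gather*}
The field $w\,x/|x|^{n+1}$ is divergence free, so that for either sign
\begin{equation}\label{flux}
v(a)-v(b)=\int_{Z(a,b)}w\,\nu_r|x|^{-n}\dhn .
\end{equation}
Hence $v$ has bounded variation, its derivative $v'$ is the image of the measure $-w\nu_r|x|^{-n}\hn$ under $x\mapsto\pm(|x|-1)$, and $v'$ has no atom at regular values. As $-2w\nu_r\le\min(1-\nu_r,3\phi)$, we also have
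\begin{equation}\label{growth}
2\bigl(v(b)-v(a)\bigr)\le\E(a,b).
\end{equation}
Let $I(s)=n\omega_n^{1/n}s^{\frac{n-1}n}$ be the isoperimetric profile of $\R^n$.

\begin{lemma}\label{slice}
For every $\lambda\in(0,1)$ there is $s_0=s_0(n,\lambda)\in(0,\frac12)$ with the following property. Assume that
\begin{equation}\label{adm}
b\le s_0\quad\text{and}\quad(1+L)^nV_\pm\le s_0\ \text{ on }[a,b].
\end{equation}
Then for every continuous $p:[0,\infty)\to[0,1]$ and every regular $t_*\in[a,b]$,
$$\E(a,b)\ge\lambda\int_a^bp(v)I(v)\,dt-\int_{v(t_*)}^{v(a)}\bigl(1-\sqrt{1-p(s)^2}\bigr)ds+\int_{v(t_*)}^{v(b)}\bigl(1+\sqrt{1-p(s)^2}\bigr)ds .$$
\end{lemma}

\begin{proof}
By the isoperimetric inequality of $\Sn$ and the coarea formula, a nonnegative $BV$ function $f$ on $\Sn$ which vanishes outside a set of small enough measure has total variation at least $\sqrt\lambda\,n\omega_n^{1/n}\|f\|_{L^{n/(n-1)}}$. We apply this to $f=\phi\chi_{E_t^\pm}$, whose norm is $v(t)^{\frac{n-1}n}$. By H\"older's inequality $\int_{E_t^\pm}|\nabla\phi|\le LV_\pm(t)^{\frac1n}v(t)^{\frac{n-1}n}$. So, if $s_0$ is small enough,
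\begin{equation}\label{sob}
\frac1{1\pm t}\int_{\front(E_t^\pm)}\phi\,d\mathcal H^{n-1}\ge\lambda I(v(t))\quad\text{for almost every }t\in(a,b).
\end{equation}

Let $\bar p\ge0$ and $\bar q$ be Borel functions of $t=\pm(|x|-1)$ such that $\bar p^2+(1-\bar q)^2\le1$. Since $\phi^2\le w\le1$, we have $(\phi\bar p)^2\le w(2\bar q-\bar q^2)\le1-(1-w\bar q)^2$. The Cauchy--Schwarz inequality, together with $\bar p\le1$ and $0\le\bar q\le2$, gives
$$\phi\bar p\sqrt{1-\nu_r^2}-w\bar q\,\nu_r\le\min(1-\nu_r,3\phi).$$
We integrate against $|x|^{-n}\hn$ on $Z(a,b)$. The tangential gradient of $|x|$ has norm $\sqrt{1-\nu_r^2}$, so the coarea formula, \eqref{sob} and \eqref{flux} yield
\begin{equation}\label{calib}
\E(a,b)\ge\lambda\int_a^b\bar p\,I(v)\,dt+\int_{(a,b)}\bar q\,dv' .
\end{equation}

Let $q=1-\sqrt{1-p^2}$ when $t<t_*$ and $q=1+\sqrt{1-p^2}$ when $t\ge t_*$. At continuity points of $v$ we take $(\bar p,\bar q)=(p(v(t)),q(v(t)))$. At a jump we take $\bar p=0$ and for $\bar q\in[0,2]$ the mean value of $q$ between the two one-sided limits of $v$. By the chain rule for $BV$ functions (\cite[Theorem 3.96]{AFP}), \eqref{calib} is then the stated inequality.
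\end{proof}

For $k\in[0,1]$ and $u\in(0,1]$ we set
$$J(k,u)=\int_1^{1/u}\Bigl(1-\sqrt{1-k^2s^{-2(n-1)/n}}\Bigr)ds .$$
From $1-\sqrt{1-x}\le\frac12(x+x^2)$ we get
\begin{equation}\label{Jbound}
J(k,u)\le Ck^2\ \text{ if }n\ge3,\qquad J(k,u)\le\frac{k^2}2\ln\frac eu\ \text{ if }n=2 .
\end{equation}

\begin{lemma}\label{catenoid}
Assume \eqref{adm}, and let $v_*$ be the infimum of $v$ over the regular values in $[a,b]$.
\begin{enumerate}
\item For $0<u\le v_*$ and $k\in[0,1]$,
$$\E(a,b)\ge\lambda k(b-a)I(u)-uJ(k,u)+\bigl(1+\sqrt{1-k^2}\bigr)\bigl(v(b)-v_*\bigr).$$
\item If $\lambda\ge\frac12$, $M>0$ and $\E(a,b)\le M$, then $v(b)\le CM+C\psi\bigl(CM/(b-a)^2\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma \ref{slice} with $p(s)=k\min\bigl(1,(u/s)^{\frac{n-1}n}\bigr)$, use $u\le v\le1$, and let $v(t_*)$ tend to $v_*$.

For (2), \eqref{growth} gives $v(b)\le v_*+M/2$, so we may assume $v_*>M$. Let $u=v_*$, and let $\ell=1$ if $n\ge3$ and $\ell=\ln(e/u)$ if $n=2$. Point (1) with $k^2=M/(u\ell)$ and \eqref{Jbound} give $(b-a)^2u^{\frac{n-2}n}\le CM\ell$. This means that $u\le C\psi(CM/(b-a)^2)$.
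\end{proof}

\subsection{Proof of Theorem \ref{concentration}}
We may assume that $\Omega$ is normalized and that $0<D\le1/C$, the other cases being trivial. We take $\phi=1$, $L=0$ and $s_0=s_0(n,\frac12)$. By \eqref{FJ}, $\E(a,b)\le CD$ for all $a<b$. We claim that
\begin{equation}\label{decay}
V(t)\le CD+C\psi(CD/t^2)\quad\text{for every regular }t\le s_0 .
\end{equation}
By \eqref{FJ} there is a regular $a\in(\frac t4,\frac t2)$ with $V(a)\le C\sqrt D/t$, and \eqref{growth} gives $V\le C\sqrt D/t+CD$ on $[a,t]$. If $t/\sqrt D$ exceeds a large dimensional constant, then \eqref{adm} holds on $[a,t]$ and \eqref{decay} follows from Lemma \ref{catenoid} (2). Otherwise it follows from $V\le2\sigma_n$.

It remains to apply Lemma \ref{outside} and \eqref{decay} at a regular $t$ between $\frac12\min(\eta,s_0)$ and $\min(\eta,s_0)$, and to note that $\psi(CD/s_0^2)\le CD$.\qed

\section{Domains with small deficit: proof of Theorem \ref{main}}

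Until Subsection \ref{plane} we assume $n\ge2$.

\subsection{Two auxiliary functions}
We introduce functions $F$ on $[0,2]$ and $T$ on $[0,\infty)$. In units of $\rho_n(\delta)$, $F(h)$ will bound from below the share of the deficit needed to push a ball of radius $1$ up to the height $h$. Below the share $T(h)$, it will be advantageous to truncate at the height $h$.

For $n=2$ we set $F(h)=T(h)=h^2/2$. For $n\ge3$ we put $k=\sin\theta_n$, $c=\cos\theta_n$ and
$$J=\lim_{u\to0}J(k,u),\qquad\alpha=\int_0^1\frac{ds}{\sqrt{1-k^2s^{2/n}}},\qquad K=J+\int_0^1\bigl(1-\sqrt{1-k^2s^{2/n}}\bigr)ds .$$
A cap of $\Sn$ of angular radius $\theta_n$ has area $\alpha\omega_nk^n=\kappa_n\sigma_n/2$. Hence
\begin{equation}\label{scale}
\sigma_n\delta=2\alpha\,\omega_n\bigl(k\rho_n(\delta)\bigr)^n .
\end{equation}
We then define
$$F(h)=\frac1{2\alpha}\Bigl(n\int_0^h\min\bigl(1,k^{-n}(2t-t^2)^{\frac n2}\bigr)dt-K\Bigr),\qquad T(h)=\frac{(h/c)^n}{2\alpha}.$$

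\begin{lemma}\label{FT}
The functions $F$ and $T$ are continuous and strictly increasing. They satisfy $F(1)=\frac12$, $F(2)>1$, $T(2)>1$ and
$$F(1+s)+F(1-s)\ge1\ \text{ for }s\in[0,1],\qquad\min(F,1)\le T\ \text{ on }[0,2].$$
Moreover $J=nc-1$ when $n\ge3$.
\end{lemma}

\begin{proof}
Only the case $n\ge3$ needs a proof, and monotonicity is clear. The substitution $s=(k/\sin\varphi)^{\frac n{n-1}}$, an integration by parts and \eqref{theta} give
$$J=-(1-c)+k\int_0^{\theta_n}\Bigl(\frac k{\sin\varphi}\Bigr)^{\frac1{n-1}}d\varphi=nc-1 .$$
Let $\beta=\int_0^1\sqrt{1-k^2s^{2/n}}\,ds$, so that $K=nc-\beta$. Integrating by parts, we find $\beta=c+(\alpha-\beta)/n$. By Fubini's theorem, $2\alpha F(1)=n\beta-K=\alpha$. The integrand in $F$ is symmetric about $t=1$, so $F(1+s)+F(1-s)=1$. In particular $F(2)=1-F(0)>1$.

Inserting $\sin\theta_n/\sin\varphi\le\theta_n/\varphi$ in \eqref{theta}, we get $(n-2)c\le\theta_n\sin\theta_n\le2(1-c)$, that is $c\le2/n$. As $\alpha\le1/c$, this gives $T(1)\ge c^{1-n}/2\ge9/8$. It remains to show that $F\le T$ on $[0,1]$. From $1-\sqrt{1-x}\ge x/2$ we obtain
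$$K\ge\frac{k^2}2\Bigl(\frac n{n-2}+\frac n{n+2}\Bigr)=\frac{1-c^2}{1-4/n^2}\ge1 .$$
Let $h\in[0,1]$ and $x=h/c$. Since $F$ is convex on $[0,1]$,
$$2\alpha F(h)\le\alpha h-K(1-h)\le(1+c)x-1\le\frac{n+2}n\,x-1 .$$
On the other hand $(n-1)^{1/n}\ge1+\frac{\ln(n-1)}n\ge1+\frac{n-2}{n^2}=\frac{(n+2)(n-1)}{n^2}$. So the inequality of arithmetic and geometric means gives
$$x^n+1=x^n+(n-1)\cdot\frac1{n-1}\ge\frac n{n-1}(n-1)^{1/n}x\ge\frac{n+2}n\,x .$$
Thus $2\alpha F(h)\le x^n=2\alpha T(h)$.
\end{proof}

\subsection{Localization of the deficit}\label{setting}
We now consider a sequence of normalized sets $\Omega$ with $0<D\to0$. The index is omitted and the symbols $o$, $O$, $\sim$ refer to this sequence. Let $\rho=\rho_n(\delta(\Omega))$, and note that $\sqrt D=o(\rho)$. We choose regular values $\tau\sim D^{1/4}\rho^{1/2}$, so that $\sqrt D=o(\tau)$ and $\tau=o(\rho)$. We also choose any regular values $\eta$ such that
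\begin{equation}\label{eta}
\eta\to0,\qquad\rho=o(\eta),\qquad V(\eta)+|\Omega\Delta\Omega_\eta|=o(D).
\end{equation}
Such values exist. Indeed, for regular $t\sim D^{1/(2n)}$, \eqref{decay} and Lemma \ref{outside} give $|\Omega\Delta\Omega_t|=O(D^{1+1/n})$, and so $V(\eta)=O(D^{1+1/(2n)})$ for some regular $\eta\in(t,2t)$.

The next lemma says that, away from $A_\tau$, the constant in \eqref{FJ} can be replaced by $1$.

\begin{lemma}\label{budget}
We have $\Pi(\eta)+\mu(A_\eta\setminus A_\tau)\le D+o(D)$.
\end{lemma}

\begin{proof}
The function $s\,\psi(C/s^2)$ is integrable at infinity, so \eqref{decay} gives
$$\int_\tau^\eta tV(t)\,dt\le CD\eta^2+CD\int_{\tau/\sqrt D}^\infty s\,\psi(C/s^2)\,ds=o(D).$$
Thus the integral of $|1-1/|x||$ over $\Omega_\eta\Delta\Omega_\tau$ is $o(D)$, and $|\Omega_\eta\Delta\Omega_\tau|=o(D/\tau)=o(\sqrt D)$. Applying \eqref{div} to both truncations and using $|\Omega_\eta|=|\B|+o(D)$, we get
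$$P(\Omega_\eta)-P(\Omega_\tau)=\mu(A_\eta\setminus A_\tau)+n(|\B|-|\Omega_\tau|)+o(D).$$
Since $|\Omega_\tau|=|\B|+o(\sqrt D)$, the isoperimetric inequality gives $P(\Omega_\tau)\ge\sigma_n+n(|\Omega_\tau|-|\B|)+o(D)$. Finally $P(\Omega_\eta)=\sigma_n+D-\Pi(\eta)+o(D)$ by \eqref{cut} and \eqref{eta}.
\end{proof}

For each sign, we restrict $\mu/D$ to $Z(\tau,\eta)$ and project it radially on $\Sn$. After extracting a subsequence, these measures converge weakly to measures $\mu_\pm$. By Lemma \ref{budget},
\begin{equation}\label{mass}
\mu_+(\Sn)+\mu_-(\Sn)\le1 .
\end{equation}

Fix a sign and a nonempty Borel set $U\subset\Sn$ with $\mu_\pm(\partial U)=0$. We put $Z_U(a,b)=\{x\in Z(a,b):\hat x\in U\}$ and we use the weight
$$\phi=\exp\bigl(-L\dist(\cdot,U)\bigr),\qquad L=\ln^2(1/D).$$
We have $D/\tau^2\sim\sqrt D/\rho$, which is of the order of a positive power of $D$ if $n\ge3$ and of $(\ln(1/D))^{-1/2}$ if $n=2$. By \eqref{decay}, $(1+L)^nV\to0$ uniformly on $[\tau,\eta]$. So Lemmas \ref{slice} and \ref{catenoid} apply on subintervals of $[\tau,\eta]$ with $\lambda=1-o(1)$. Moreover $\phi\le D^2$ outside the $2/\ln(1/D)$-neighbourhood of $U$. Since $\mu_\pm(\partial U)=0$, for regular $\tau\le a<b\le\eta$ we get
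\begin{equation}\label{local}
\E(a,b)\le\mu(Z_U(a,b))+o(D)\le\bigl(\mu_\pm(U)+o(1)\bigr)D .
\end{equation}

\subsection{Balls that miss the boundary, and the size of the slices}\label{twolemmas}
We first isolate the computation which is specific to $n=2$.

\begin{lemma}\label{log}
Let $n=2$ and $h,\gamma>0$, and let $b\sim h\rho$ be regular. If $v\ge\gamma D$ on $[\tau,b]$ along a subsequence, then $\mu_\pm(U)\ge h^2/2$.
\end{lemma}

\begin{proof}
Let $u=\gamma D$ and $\ell=\ln(e/u)\sim\ln(1/\delta)$. The number $k=\lambda(b-\tau)I(u)/(u\ell)$ is $O(\ell^{-1/2})$, so it is eventually less than $1$. As $I(u)^2=4\pi u$ and $D=4\pi\delta$, Lemma \ref{catenoid} (1) and \eqref{Jbound} give
$$\E(\tau,b)\ge\frac{2\pi\lambda^2(b-\tau)^2}\ell\sim\frac{h^2}2D .$$
We conclude by \eqref{local}.
\end{proof}

\begin{lemma}\label{ball}
Let $h\in(0,2)$ and let $z$ be points with $\hat z\to\xi$ and $\pm(|z|-1)=(h-1+o(1))\rho$. Assume that $B_z(\rho)\subset\Omega$ if the sign is $+$, and that $B_z(\rho)\cap\Omega=\emptyset$ if it is $-$. Then $\mu_\pm(\{\xi\})\ge F(h)$.
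\end{lemma}

\begin{proof}
It is enough to show that $\mu_\pm(U)\ge F(h)$ for every geodesic ball $U$ centred at $\xi$ with $\mu_\pm(\partial U)=0$. Looking at the slices of $B_z(\rho)$, we see that
\begin{equation}\label{obstacle}
v\bigl((h-t)\rho\bigr)\ge\omega_n\rho^n\bigl((2t-t^2)^{\frac n2}-o(1)\bigr),
\end{equation}
uniformly over the $t\in(0,h)$ for which $(h-t)\rho$ is regular.

If $n=2$, then $D=o(\rho^2)$, so Lemma \ref{log} applies with any $h'<h$ in place of $h$, and we are done.

If $n\ge3$, let $u=\omega_n(k\rho)^n$, which equals $D/(2\alpha)$ by \eqref{scale}, and let
$$p(s)=k\min\bigl((s/u)^{\frac1n},(u/s)^{\frac{n-1}n}\bigr).$$
Then $p(s)I(s)=n\min(s,u)/\rho$ and $\int_0^\infty(1-\sqrt{1-p^2})\,ds=Ku$. Lemma \ref{slice} with $a=\tau$ and $t_*=b\sim h\rho$, followed by \eqref{obstacle}, gives
$$\E(\tau,b)\ge\frac{\lambda n}\rho\int_\tau^b\min(v,u)\,dt-Ku\ge\bigl(F(h)-o(1)\bigr)D .$$
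We conclude by \eqref{local}.
\end{proof}

\begin{lemma}\label{subcritical}
Assume that $\mu_\pm(U)<T(h)$, and let $b\sim h\rho$ be regular. There is $\gamma\in(0,\frac12)$, independent of the index, such that
$$v(b)\le(1-\gamma)\,\mu(Z_U(\tau,b))+o(D).$$
\end{lemma}

\begin{proof}
Let $v_*$ be the infimum of $v$ on $[\tau,b]$. By \eqref{growth}, $v(b)\le v_*+\frac12\E(\tau,b)$. If $n=2$, Lemma \ref{log} shows that $v_*=o(D)$, and \eqref{local} gives the result.

Let $n\ge3$. For the same reason we may assume $v_*>0$. Choose $h'<h$ with $\mu_\pm(U)<T(h')$, and put
$$\bar u=\omega_n(h'\rho k/c)^n=T(h')D,\qquad u=\min(v_*,\bar u).$$
Since $u\le\bar u$, we have $kI(u)\ge ncu/(h'\rho)$. Lemma \ref{catenoid} (1) and the equality $J=nc-1$ give, for large indices,
\begin{align*}
\E(\tau,b)&\ge\Bigl(1+nc\Bigl(\frac h{h'}-1\Bigr)-o(1)\Bigr)u+(1+c)\bigl(v(b)-v_*\bigr)\\
&\ge(1+\gamma')\bigl(u+v(b)-v_*\bigr)
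\end{align*}
with a fixed $\gamma'>0$. By \eqref{local}, $\E(\tau,b)<\bar u$ for large indices. Hence $u=v_*$ and $(1+\gamma')v(b)\le\E(\tau,b)$. We use \eqref{local} once more.
\end{proof}

\subsection{Proof of Theorem \ref{main} for $n\ge2$}
Suppose that the theorem fails for some $\eps>0$. Then there is a sequence of normalized counterexamples with $0<D\to0$, to which we apply the above.

\smallskip\noindent\emph{Step 1: choice of the centre.}
If no atom of $\mu_+$ or $\mu_-$ has mass greater than $\frac12$, we put $y=0$. Otherwise, by \eqref{mass}, there is exactly one such atom, at a point $\xi_0$. By Lemma \ref{FT} its mass is $F(1+s)$ for some $s\in(0,1)$, and every other atom has mass at most $1-F(1+s)\le F(1-s)$. We then put $y=s\xi_0$ if this atom belongs to $\mu_+$, and $y=-s\xi_0$ if it belongs to $\mu_-$.

Let $h_\pm(\xi)=1\pm\langle y,\xi\rangle$ and $h_0=1-|y|>0$. In all cases $h_0\le h_\pm<2$, and for both signs and all $\xi\in\Sn$,
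\begin{equation}\label{atoms}
\mu_\pm(\{\xi\})\le\min\bigl(F(h_\pm(\xi)),1\bigr)\le T(h_\pm(\xi)).
\end{equation}
We set
$$x_\Omega=\rho y,\qquad W=\bigl\{x:\ \bigl||x-x_\Omega|-1\bigr|\le(1+\eps)\rho\bigr\},\qquad A(\Omega)=\front(\Omega)\cap W.$$
Uniformly for $x\in A_{1/2}$, we have
\begin{equation}\label{shift}
|x-x_\Omega|=|x|-\rho\langle y,\hat x\rangle+O(\rho^2).
\end{equation}

\smallskip\noindent\emph{Step 2: estimate (2) holds for large indices.}
If not, along a subsequence there are points $z\in S_{x_\Omega}(1)$, converging to some $\xi\in\Sn$, such that $B_z((1+\eps)\rho)$ misses $A(\Omega)$. This ball lies in $W$, so it misses $\front(\Omega)$. After a further extraction, it is either always contained in $\Omega$ (sign $+$) or always disjoint from $\Omega$ (sign $-$). By \eqref{shift}, $\pm(|z|-1)=(h_\pm(\xi)-1+o(1))\rho$. For a small $\eps'\in(0,\eps)$, Lemma \ref{ball} applied to the points $z\pm\eps'\rho\hat z$ gives $\mu_\pm(\{\xi\})\ge F(h_\pm(\xi)+\eps')$. This contradicts \eqref{atoms}.

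Since our sets are counterexamples, estimate (1) must fail for large indices:
\begin{equation}\label{fail}
\hn(\front(\Omega)\setminus W)>\sigma_nm_n(\delta)\ge D .
\end{equation}

\smallskip\noindent\emph{Step 3: truncation removes almost all the deficit.}
Fix a sign. By \eqref{atoms}, each $\xi\in\Sn$ is the centre of a small geodesic ball with $\mu_\pm$-negligible boundary, whose measure is less than $T(h_\pm(\xi)+\frac\eps3)$, and on which $h_\pm\ge h_\pm(\xi)-\frac\eps3$. From a finite subcover we get a Borel partition $(U_j)$ of $\Sn$ and numbers $l_j>h_0$ such that
$$\mu_\pm(\partial U_j)=0,\qquad\mu_\pm(U_j)<T(l_j),\qquad l_j\le h_\pm+\tfrac{2\eps}3\ \text{ on }U_j .$$
Let $b_j\sim l_j\rho$ be regular, and use the weight associated with $U_j$. We have $w=1$ on $U_j$ and $w(1-\nu_r)\le\min(1-\nu_r,3\phi)$. So \eqref{flux}, \eqref{local} and Lemma \ref{subcritical} give
\begin{align*}
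\hn(Z_{U_j}(b_j,\eta))&\le(1+\eta)^n\int_{Z(b_j,\eta)}w|x|^{-n}\dhn\le(1+\eta)^n\bigl(\E(b_j,\eta)+v(b_j)\bigr)\\
&\le\mu(Z_{U_j}(\tau,\eta))-\gamma\mu(Z_{U_j}(\tau,b_j))+o(D),
\end{align*}
where one $\gamma>0$ serves for all $j$ and both signs. By \eqref{shift}, for large indices the sets $Z_{U_j}(b_j,\eta)$ of both signs, together with $\front(\Omega)\setminus A_\eta$, cover almost all of $\front(\Omega)\setminus W$.

Let $b\sim h_0\rho$ be regular. For large indices, $b<b_j$ and $A_b\subset W$. Summing over $j$ and the signs and using Lemma \ref{budget}, we obtain
$$\hn(\front(\Omega)\setminus W)\le D-\gamma\mu(A_b\setminus A_\tau)+o(D).$$
With \eqref{fail}, this gives $\mu(A_b\setminus A_\tau)=o(D)$. We apply Lemma \ref{catenoid} (2) on $[\tau,b]$ with $\phi=1$ and $M=o(D)$. By the definition of $\rho$, we have $\psi(CM/(b-\tau)^2)=o(D)$, both for $n=2$ and for $n\ge3$. So $V(b)=o(D)$.

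Put $G=\Omega_b$, $\Pi=\Pi(b)$ and $\Sigma=\Sigma(b)$. By Lemma \ref{outside} and \eqref{fail},
\begin{equation}\label{G}
\Sigma=o(D),\qquad|\Omega\Delta G|=o(D),\qquad D\le\sigma_nm_n(\delta)<\Pi=O(D).
\end{equation}
Hence $R_G=1+o(D)$ and, by \eqref{cut}, $P(G)\le\sigma_n+o(D)$. Therefore $D_G:=P(G)-\sigma_nR_G^n$ is $o(D)$.

\smallskip\noindent\emph{Step 4: along a subsequence, $D_G\ge(1+\gamma_1)\Sigma$ for some fixed $\gamma_1>0$.}
Let $G'=(G-z_G)/R_G$ be a normalized copy of $G$; primes refer to this set. Theorem \ref{thFJ}, applied to $\Omega$ and to $G$, gives $|B_{z_G}(R_G)\Delta\B|=O(\sqrt D)$. So $|z_G|=O(\sqrt D)=o(b)$, and $B_0(1-2b)\subset G'\subset B_0(1+2b)$ for large indices. The lids of $G$ become a subset $\Lambda$ of $\front(G')$ of area $(1+o(1))\Sigma$, on which $||x|-1|\sim b$ and $\nu_r\to1$ uniformly.

If $D_G=0$ for a large index, then $G'=\B$, so $\Sigma=0$ and the claim holds for that index. We may thus assume $D_G>0$, and then $D'\sim D_G$ and $\rho'=o(\rho)$. Conditions \eqref{eta} hold for $G'$ with the same $\eta$, because $V'(\eta)=0$ and $G'_\eta=G'$. After extracting a subsequence, we can therefore apply Subsections \ref{setting} and \ref{twolemmas} to $G'$.

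Let $b'\sim2\rho'$ be regular for $G'$. For large indices $\Lambda$ is disjoint from $A_{b'}$. Since $T(2)>1$, Lemma \ref{subcritical} applies to both signs with $U=\Sn$ and $h=2$, for some $\gamma\in(0,\frac12)$. Writing $\frac{1+\nu_r}2=\frac{1-\nu_r}2+\nu_r$ and using \eqref{flux} and Lemma \ref{budget}, we get
\begin{align*}
(1-o(1))\Sigma&\le\int_{\front(G')\setminus A_{b'}}\frac{1+\nu_r}2|x|^{-n}\dhn=\frac12\mu'(A_\eta\setminus A_{b'})+V'(b')+o(D')\\
&\le(1-\gamma)\mu'(A_\eta\setminus A_{\tau'})+o(D')\le(1-\gamma+o(1))D_G .
\end{align*}
This proves the claim.

\smallskip\noindent\emph{Step 5: conclusion.}
Let $f(m)=(1-m^{\frac{n+1}n})^{\frac n{n+1}}$. We have $|G|\ge|\B|-|\Omega\setminus G|$, and $P(\Omega\setminus G)\le\Pi+\Sigma$ by \eqref{cut}. Since $f'(m)\to0$ as $m\to0$, the isoperimetric inequality for $\Omega\setminus G$ gives
$$R_G^n\ge f\Bigl(\frac{\Pi+\Sigma}{\sigma_n}\Bigr)\ge f\Bigl(\frac\Pi{\sigma_n}\Bigr)-o(1)\Sigma .$$
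By \eqref{cut} and Step 4, for large indices,
$$1+\delta=R_G^n+\frac{D_G-\Sigma+\Pi}{\sigma_n}\ge f\Bigl(\frac\Pi{\sigma_n}\Bigr)+\frac\Pi{\sigma_n}.$$
The function $m+f(m)$ is increasing near $0$, so $\Pi\le\sigma_nm_n(\delta)$. This contradicts \eqref{G}.\qed

\subsection{Proof of Theorem \ref{main} for $n=1$}\label{plane}
Let $R_\Omega=1$. By \cite[Corollary 1]{ACMM}, $\front(\Omega)$ coincides up to an $\mathcal H^1$-null set with a countable union of rectifiable Jordan curves $\Gamma_i$, whose lengths add up to $P(\Omega)$ and whose interiors cover almost all of $\Omega$. Let $2\pi r_i$ be the length of $\Gamma_i$, with $r_1$ the largest, and let $\pi a_i\le\pi r_i^2$ be the enclosed area. Put $m=\sum_{i\ge2}r_i$.

From $1\le\sum r_i^2\le r_1(1+\delta)$ we get $|r_1-1|\le\delta$ and $m\le2\delta$. Moreover $r_1^2\ge a_1\ge1-m^2$, so $1+\delta\ge m+\sqrt{1-m^2}$ and $m\le m_1(\delta)$. This is estimate (1) for $A(\Omega)=\Gamma_1\cap\front(\Omega)$, which is dense in $\Gamma_1$.

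For estimate (2) we use Hurwitz's method. We parametrize $\Gamma_1$ positively and at constant speed by $z(\theta)=\sum_{j\in\mathbb Z}z_je^{ij\theta}$. After a rigid motion, $z_0=0$ and $z_1\ge0$. Then $r_1^2=\sum j^2|z_j|^2$ and $a_1=\sum j|z_j|^2$, so
$$\sum j(j-1)|z_j|^2=r_1^2-a_1\le2\delta+O(\delta^2).$$
It follows that $z_1=1+O(\delta)$, and that $\zeta=e^{-i\theta}z-z_1$ has mean zero and is uniformly $O(\sqrt\delta)$.

We apply Chebyshev's alternation theorem to the best uniform approximation of $\re\zeta$ by trigonometric polynomials of degree one. It gives $x\in\mathbb C$ with $|x|=O(\sqrt\delta)$ such that $u=\re(\zeta-xe^{-i\theta})$ attains its maximum and its minimum alternately at four points of the circle. Since $\frac1{j(j+1)}+\frac1{j(j-1)}=\frac2{j^2-1}$, the Cauchy--Schwarz inequality gives
$$\frac1{2\pi}\int_0^{2\pi}(u'^2-u^2)=\sum_{j\ge2}\frac{j^2-1}2\,|z_{1+j}+\bar z_{1-j}|^2\le\sum_{j\in\mathbb Z}j(j-1)|z_j|^2\le2\delta+O(\delta^2).$$
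Let $g=\max u-u$ and $h=\max g$. As $g$ runs through $[0,h]$ at least four times,
$$\int_0^{2\pi}(g'^2+h^2-g^2)\ge2\int_0^{2\pi}|g'|\sqrt{h^2-g^2}\ge8\int_0^h\sqrt{h^2-s^2}\,ds=2\pi h^2 .$$
Since $u$ has mean zero, this says that $\int(u'^2-u^2)\ge2\pi(\max u)^2$. The same holds for $-u$, so $\|u\|_\infty\le\sqrt{2\delta}+O(\delta)$.

Finally $|z-x|=1+u+O(\delta)$, and $\Gamma_1$ winds once around $x$, so it meets every ray issuing from $x$. Thus $d_H(\Gamma_1,S_x(1))\le\sqrt{2\delta}+O(\delta)$.\qed

\section{Extremal domains: proof of Theorem \ref{optimal}}

\subsection{Two balls}
Let $r^n=m_n(\delta)$, and let $\Omega$ be the union of two balls of radii $r$ and $(1-r^{n+1})^{\frac1{n+1}}$, at distance greater than $4$ from each other. Then $R_\Omega=1$ and $\delta(\Omega)=\delta$. A set $A$ as in (1) has diameter at most $4$, so it misses one of the two spheres. This proves (1).

\subsection{Two antipodal bumps}
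Fix $\xi_0\in\Sn$. For $r\to0$, we shall construct domains $\Omega=\{t\xi:\ \xi\in\Sn,\ 0\le t<1+u(\xi)\}$, which are not balls, such that
\begin{itemize}
\item[(a)] $u\le r$ and $R_\Omega=1+o(r)$;
\item[(b)] $\Omega$ contains the $(1-o(1))r$-neighbourhood of the segment $[-\xi_0,\xi_0]$;
\item[(c)] $\rho_n(\delta(\Omega))\le(1+\frac\eps2)r$ for small $r$.
\end{itemize}
This is enough. If $|x|\ge3r$, the point of $S_x(R_\Omega)$ farthest from $0$ is at distance at least $r$ from $\Omega$. If $|x|<3r$, the sphere meets the line $\R\xi_0$ at two points of abscissae $\langle x,\xi_0\rangle\pm(1+o(r))$. One of them is within $o(r)$ of the segment, and so is at distance at least $(1-o(1))r$ from $\partial\Omega$.

\smallskip
For $n=1$, we take $u=r(1-\frac\pi2|\sin\theta|)$, where $\theta$ is the angle with $\xi_0$; to first order this is a symmetric lens. The function $u$ has mean zero, is $O(r)$-Lipschitz and equals $r$ at $\pm\xi_0$, which gives (a) and (b). Moreover $2\pi\delta\sim\frac12\int(u'^2-u^2)=\pi r^2$, which gives (c).

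\smallskip
For $n\ge2$, $u$ will take its values in $[0,r]$ and depend only on the geodesic distance $d$ to $\{\xi_0,-\xi_0\}$. Then $\B\subset\Omega$, so (b) holds as soon as $\Omega$ contains the two balls $B_{\pm\xi_0}((1-o(1))r)$. We have $P(\Omega)=\int_{\Sn}(1+u)^{n-1}\sqrt{(1+u)^2+|\nabla u|^2}$, and $\int_{\Sn}(1+u)^n\le\sigma_nR_\Omega^n$ by H\"older's inequality. Hence
\begin{equation}\label{graph}
\sigma_n\delta(\Omega)\le(1+r)^{n-1}\int_{\Sn}\bigl(\sqrt{1+|\nabla u|^2}-1\bigr)\dhn .
\end{equation}

For $n=2$, we take $u=r\min\bigl(1,\ln^+(1/d)/\ln(1/(2r))\bigr)$. Properties (a) and (b) are clear. By \eqref{graph}, $4\pi\delta\le(1+r)2\pi r^2/\ln(1/(2r))$, which gives $\delta\ln(1/\delta)\le(1+o(1))r^2$.

For $n\ge3$, we define a radial function $f$ on $\R^n$ by $f(s)=\sqrt{1-s^2}$ for $s\le k$, and by
$$f'(s)=-\tan\varphi(s),\qquad\sin\varphi(s)=k^ns^{1-n}\qquad\text{for }s\ge k .$$
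Its graph is a spherical cap continued by a catenoid. Comparing slopes shows that $f\ge\sqrt{1-s^2}$ on $[0,1]$. By \eqref{theta},
$$\int_k^\infty\tan\varphi\,ds=\frac k{n-1}\int_0^{\theta_n}\Bigl(\frac k{\sin\varphi}\Bigr)^{\frac1{n-1}}d\varphi=c=f(k),$$
so $f$ is positive and $f(s)=O(s^{2-n})$. Using $\frac1{\cos\varphi}-1=\sin\varphi\tan\varphi-(1-\cos\varphi)$ on the catenoid, we find
$$\int_{\R^n}\bigl(\sqrt{1+|\nabla f|^2}-1\bigr)=\omega_nk^n\bigl[(\alpha-1)+(nc-J)\bigr]=\alpha\omega_nk^n .$$
Replacing $f$ by $f_M(s)=f(s)\min(1,(2-s/M)^+)$ changes this integral by $O(M^{2-n})$. We take $u=rf_M(d/r)$ with $M$ large and fixed. Then (a) and (b) hold, and \eqref{graph} gives
$$\sigma_n\delta\le\bigl(2\alpha\omega_nk^n+O(M^{2-n})+o(1)\bigr)r^n.$$
By \eqref{scale}, this is (c).\qed

\begin{remark}\label{plateau}
Two balls show that the term $\delta$ is needed in Theorem \ref{concentration}. For the other term, let $0<\eta\le s$ with $s$ small. Take $u=3\eta\min(1,(2-d/s)^+)$ if $n\ge3$, and $u=3\eta\min(1,\ln^+(1/d)/\ln(1/s))$ if $n=2$. By \eqref{graph}, $\psi(\delta/(C\eta^2))\le s^n$. The $\eta R_\Omega$-neighbourhood of $S_x(R_\Omega)$ misses the plateaus $\{u=3\eta\}$ if $|x|\le\frac32\eta$, and a fixed proportion of $\partial\Omega$ otherwise. In both cases it misses an area at least $s^n/C$.
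\end{remark}

\section{Domains with $\|\Hm\|_p$ bounded: proof of Theorem \ref{curvature}}

We follow \cite[Section 5]{AG}, with Theorem \ref{main} in place of \eqref{AG}. The argument rests on the following result of the same authors, which we state for hypersurfaces.

\begin{theorem}[E. Aubry, J.-F. Grosjean, see {\cite[Section 5.1]{AG}}]\label{trees}
Let $M$ be a compact hypersurface of $\R^{n+1}$ and $A\subset M$ a closed set meeting each component of $M$. Then $M$ contains finitely many trees, each of which meets $A$, whose total length is at most $C\int_{M\setminus A}|\Hm|^{n-1}\dhn$ and whose union $\mathcal T_0$ satisfies $d_H(A\cup\mathcal T_0,M)\le C\hn(M\setminus A)^{1/n}$.
\end{theorem}

We apply it to $M=\partial\Omega$ and $A=(\partial\Omega\cap W)\cup\{x_1,\dots,x_N\}$, and we put $\mathcal T=\mathcal T_0\cup\{x_1,\dots,x_N\}$. Theorem \ref{main} gives $\hn(M\setminus A)\le C\delta P(\Omega)$ and $d_H(\partial\Omega\cap W,S)\le2R_\Omega\rho_n(\delta)$. Since $\delta^{1/n}\le C\rho_n(\delta)$, point (1) follows.

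For $0<q\le p$, H\"older's inequality gives
\begin{equation}\label{holder}
\int_{\partial\Omega\setminus W}|\Hm|^q\dhn\le CP(\Omega)\|\Hm\|_p^q\,\delta^{1-\frac qp}.
\end{equation}
Each point of $\mathcal T$ is within $\mathcal H^1(\mathcal T)$ of $A$, so (2) follows from \eqref{holder} with $q=n-1$. Every closed hypersurface satisfies $\int|\Hm|^n\dhn\ge1/C$, as one sees from the Gauss map on the part which touches the boundary of its convex hull. So (3) follows from \eqref{holder} with $q=n$.

Finally, let $n-1<p\le n$. We attach to $\B$ a radial cylinder of small radius $s$ and length $l=s^{p-n+1}\ge s$, smoothed at scale $s$ at both ends. The boundary is connected, and
$$\int_{\partial\Omega}|\Hm|^p\dhn\le C\bigl(1+ls^{n-1-p}+s^{n-p}\bigr)\le C,\qquad\delta(\Omega)\le Cls^{n-1}=Cs^p .$$
Its Hausdorff distance to any sphere is at least $l/C\ge\delta(\Omega)^{\frac{p-n+1}p}/C$. So the exponent cannot be improved.\qed

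\begin{thebibliography}{99}
\bibitem{AFN} A. Alvino, V. Ferone, C. Nitsch, \emph{A sharp isoperimetric inequality in the plane involving Hausdorff distance}, Rend. Lincei Mat. Appl. 20 (2009), 397--412.
\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, \emph{Connected components of sets of finite perimeter and applications to image processing}, J. Eur. Math. Soc. 3 (2001), 39--92.
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{AG} E. Aubry, J.-F. Grosjean, \emph{On the boundary of almost isoperimetric domains}, Math. Z. (2021), doi:10.1007/s00209-020-02515-7. Statements are quoted from arXiv:1703.02587.
\bibitem{Bon} T. Bonnesen, \emph{\"Uber das isoperimetrische Defizit ebener Figuren}, Math. Ann. 91 (1924), 252--268.
\bibitem{BCP} S. Bove, G. Croce, G. Pisante, \emph{An existence result for a quantitative isoperimetric inequality in $\R^3$ involving the Hausdorff asymmetry}, arXiv:2605.29046.
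\bibitem{FiMP} A. Figalli, F. Maggi, A. Pratelli, \emph{A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. 182 (2010), 167--211.
\bibitem{FZ} A. Figalli, Y. R.-Y. Zhang, \emph{Sharp stability of Alexandrov's theorem for $C^1$ domains in the small-excess regime}, arXiv:2606.13335.
\bibitem{Fug1} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989), 619--638.
\bibitem{Fug2} B. Fuglede, \emph{Bonnesen's inequality for the isoperimetric deficiency of closed curves in the plane}, Geom. Dedicata 38 (1991), 283--300.
\bibitem{FGP} N. Fusco, M. S. Gelli, G. Pisante, \emph{On a Bonnesen type inequality involving the spherical deviation}, J. Math. Pures Appl. 98 (2012), 616--632.
\bibitem{FJ} N. Fusco, V. Julin, \emph{A strong form of the quantitative isoperimetric inequality}, Calc. Var. Partial Differential Equations 50 (2014), 925--937.
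\bibitem{FMP} N. Fusco, F. Maggi, A. Pratelli, \emph{The sharp quantitative isoperimetric inequality}, Ann. of Math. 168 (2008), 941--980.
\bibitem{HL} S. Hensel, T. Laux, \emph{The quantitative isoperimetric inequality: a calibration argument}, arXiv:2606.17172.
\bibitem{KM} B. Krummel, F. Maggi, \emph{Isoperimetry with upper mean curvature bounds and sharp stability estimates}, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1606.00490.
\bibitem{Mag} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.
\end{thebibliography}

\end{document}
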